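\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{itemsep=0.2em,topsep=0.3em,parsep=0pt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathds{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\ccx}{\preccurlyeq_{ccx}}
\newcommand{\bs}{\overline{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
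\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the fundamental properties\\ of the conditional convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ansari and Fuchs proved that their conditional convex order satisfies eight axioms for ranking the strength of functional dependence. We give a short, self-contained proof for arbitrary marginal distributions. It rests on a formula for the law of the rank $F_Y(Y)$ and on one comparison of two nested $\sigma$-algebras. Independence, conditional independence and perfect dependence are three instances of the equality case of this comparison, and no property of Chatterjee's rank correlation is needed. Working with the rank also shortens the proofs of their other two main results, on the concordance order and on additive error models. For the latter, we show by an example that the error must be assumed independent of the predictors, and not just of the signal.
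\end{abstract}

\section{Introduction and main results}\label{sec:intro}

How strongly does a response $Y$ depend on a vector $\XX$ of predictors? Chatterjee's rank correlation $\xi$ \cite{AC,Cha,DSS} answers with a number in $[0,1]$. It vanishes exactly under independence, and it equals $1$ exactly under \emph{perfect dependence}, that is, when $Y=f(\XX)$ almost surely for a Borel function $f$. Ansari and Fuchs \cite{AF} identified an order in which $\xi$ and several related measures are monotone, the \emph{conditional convex order}. It extends an earlier comparison of conditional distributions by rearrangements \cite{ALFT,ARo,ARu}.

The main theorem of \cite{AF} says that this order obeys eight axioms. Its proof takes several steps from the theory of $\xi$, although the order is meant to explain the behavior of $\xi$. This raises the following question, to which we give a positive answer.

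Can the basic properties of the conditional convex order be proved
\begin{itemize}
\item without reference to any dependence measure,
\item by the same argument for discrete, continuous and mixed responses, and
\item without exceptional sets of quantile levels?
\end{itemize}

\subsection{Axioms for a global dependence ordering}

All random variables live on a probability space $(\Omega,\cA,P)$. Responses are real-valued, and predictors may have any finite dimension. Let $\prec$ be a relation on a class $\cR$ of pairs $(Y,\XX)$, and let $\equiv$ mean that it holds in both directions. The axioms of \cite{AF} are the following.
\begin{enumerate}[(O1)]
\item\label{O1} \emph{Law-invariance}: Pairs with the same distribution are equivalent.
\item\label{O2} \emph{Quasi-ordering}: The relation is reflexive and transitive.
\item\label{O3} \emph{Independence}: $(Y,\XX)$ lies below every element of $\cR$ exactly when $Y$ and $\XX$ are independent.
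\item\label{O4} \emph{Perfect dependence}: $(Y,\XX)$ lies above every element of $\cR$ exactly when $Y$ depends perfectly on $\XX$.
\item\label{O5} \emph{Information monotonicity}: $(Y,\XX)\prec(Y,(\XX,\ZZ))$ always holds.
\item\label{O6} \emph{Conditional independence}: $(Y,\XX)\equiv(Y,(\XX,\ZZ))$ exactly when $Y$ and $\ZZ$ are conditionally independent given $\XX$.
\item\label{O7} \emph{Transformation invariance}: $(Y,\XX)\equiv(g(Y),\mathbf h(\XX))$ whenever $g$ is strictly increasing and $\mathbf h$ is a (Borel) bijection.
\item\label{O8} \emph{Distributional invariance}: $(Y,\XX)$ is equivalent to $(F_Y(Y),\XX)$ and to $(Y,(F_{X_1}(X_1),\dots,F_{X_p}(X_p)))$, where $\XX=(X_1,\dots,X_p)$.
\end{enumerate}

\subsection{The conditional convex order}

The left-continuous inverse of a distribution function $G$ is determined by
\begin{align}\label{eq:inv}
G^{-1}(v)\le y\quad\Longleftrightarrow\quad v\le G(y),\qquad v\in(0,1),\ y\in\R.
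\end{align}
We write $q_Y:=F_Y^{-1}$. For bounded random variables, $S\le_{cx}S'$ means that $\E\varphi(S)\le\E\varphi(S')$ for every convex $\varphi\colon\R\to\R$.

\begin{definition}[Conditional convex order \cite{AF}]\label{def:ccx}
For $v\in(0,1)$, put $S_v:=P(Y\ge q_Y(v)\mid\XX)$ and $S'_v:=P(Y'\ge q_{Y'}(v)\mid\XX')$. Then $(Y,\XX)\ccx(Y',\XX')$ means that $S_v\le_{cx}S_v'$ for every $v\in(0,1)$. If the relation holds in both directions, we write $=_{ccx}$.
\end{definition}

We call $W:=F_Y(Y)$ the \emph{rank} of $Y$. By \eqref{eq:inv},
\begin{align}\label{eq:rank}
\{Y\ge q_Y(v)\}=\{W\ge v\},\qquad\text{and hence}\qquad S_v=P(W\ge v\mid\XX).
\end{align}
All proofs below start from this identity.

\subsection{Main results}

Let $A_Y$ be the closure of the range of $F_Y$. For a closed set $A\subseteq[0,1]$, let $\cR_A$ be the class of all pairs $(Y,\XX)$ with $A_Y=A$. Our main purpose is a new proof of the following theorem.

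\begin{theorem}[Fundamental properties; {\cite[Theorem 1.4]{AF}}]\label{thm:main}
On each class $\cR_A$, the order $\ccx$ satisfies \ref{O1}--\ref{O8}.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Nothing is assumed about the distributions. In particular, $Y$ may have atoms or be constant.
\item Axioms \ref{O3}--\ref{O6} come from one statement, Proposition \ref{prop:nested}, applied to three inclusions of $\sigma$-algebras. Axioms \ref{O7} and \ref{O8} hold because the transformations in them change neither the rank of $Y$ nor the information in $\XX$.
\end{enumerate}
\end{remark}

The second result involves the \emph{concordance order}. By definition, $(T,V)\le_c(T',V')$ if $P(T\le t,V\le u)\le P(T'\le t,V'\le u)$ and $P(T>t,V>u)\le P(T'>t,V'>u)$ for all $t,u\in\R$.

Let $U,V$ be independent and uniform on $(0,1)$, with $V$ independent of $\XX$ and of $\XX'$. Let $F_{Y|\XX}$ be a regular conditional distribution function. Its \emph{decreasing rearrangement} is a family $(F_u)_{u\in(0,1)}$ of distribution functions such that, for each $y\in\R$,
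\begin{align}\label{eq:rearr}
u\mapsto F_u(y)\ \text{ is decreasing}\qquad\text{and}\qquad F_U(y)\eqd F_{Y|\XX}(y).
\end{align}
Monotonicity is understood in the weak sense. Lemma \ref{lem:exist} provides such a family, and any choice may be used. The inverse $F_u^{-1}$ is the rearranged quantile transform $q_{Y;\XX}^{\uparrow u}$ of \cite{AF}. Set
\[
T:=F_Y\big(F_{Y|\XX}^{-1}(V)\big),\qquad R:=F_Y\big(F_U^{-1}(V)\big),
\]
and define $T',R'$ from $(Y',\XX')$ in the same way.

\begin{theorem}[Characterization by the concordance order; {\cite[Theorem 1.6]{AF}}]\label{thm:conc}
The following are equivalent:
\begin{enumerate}[(i)]
\item $(Y,\XX)\ccx(Y',\XX')$,
\item $(T,V)\ge_c(T',V)$,
\item $(R,U)\le_c(R',U)$.
\end{enumerate}
Likewise, the relations $(Y,\XX)=_{ccx}(Y',\XX')$, $(T,V)\eqd(T',V)$ and $(R,U)\eqd(R',U)$ are equivalent.
\end{theorem}

The third result says that more noise means less dependence.

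\begin{theorem}[Additive error models; cf.\ {\cite[Theorem 1.8]{AF}}]\label{thm:add}
Let $\varepsilon$ be independent of $\XX$, let $0\le\sigma<\sigma'$, and put $Y=f(\XX)+\sigma\varepsilon$ and $Y'=f(\XX)+\sigma'\varepsilon$. If $A_Y=A_{Y'}$, in particular if $F_Y$ and $F_{Y'}$ are continuous, then $(Y',\XX)\ccx(Y,\XX)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The statement in \cite{AF} only asks that $\varepsilon$ be independent of $f(\XX)$. In that form it is false; see Example \ref{ex:counter}. The proof there also uses that $Y'$ and $\XX$ are conditionally independent given $f(\XX)$. The two conditions together amount to independence of $\varepsilon$ and $\XX$.
\item If $\varepsilon$ is only independent of $f(\XX)$, Theorem \ref{thm:add} applied to the predictor $f(\XX)$ still gives $(Y',f(\XX))\ccx(Y,f(\XX))$.
\end{enumerate}
\end{remark}

\subsection{Contribution to the literature and structure of the paper}

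The order, the axioms and the three theorems are due to Ansari and Fuchs, up to the hypotheses of Theorem \ref{thm:add}. Our contribution is the shorter derivation and Example \ref{ex:counter}. The individual tools are classical. We know of no proof of Theorem \ref{thm:main} or Theorem \ref{thm:conc} for arbitrary marginals other than the one in \cite{AF}. For copulas, closely related arguments appear in \cite{Ans,Sib}.

Section \ref{sec:red} states the two facts behind Theorem \ref{thm:main} and the two formulas behind Theorem \ref{thm:conc}. Section \ref{sec:add} contains the counterexample. Section \ref{sec:comp} compares our proofs with earlier ones and credits the ideas we borrow. Appendix \ref{app:aux} recalls two standard lemmas, and Appendix \ref{app:proofs} contains all proofs, including those of the standard lemmas.

\section{Reduction to ranks and $\sigma$-algebras}\label{sec:red}

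\subsection{The law of the rank}

We denote by $\bs(\ZZ)$ the $\sigma$-algebra generated by $\ZZ$ and the null sets of $\cA$. Conditional probabilities given $\ZZ$ and given $\bs(\ZZ)$ agree almost surely. The next lemma is all that Theorem \ref{thm:main} needs about marginal distributions.

\begin{lemma}[Law of the rank]\label{lem:rank}
The rank $W=F_Y(Y)$ has the distribution function
\begin{align}\label{eq:law}
F_W(t)=\max\big(A_Y\cap[0,t]\big),\qquad t\in[0,1].
\end{align}
Consequently,
\begin{enumerate}[(i)]
\item\label{rank1} the set $A_Y$ and the law of $W$ determine each other,
\item\label{rank2} $F_W(W)=W$,
\item\label{rank3} $\bs(W)=\bs(Y)$.
\end{enumerate}
\end{lemma}

\subsection{Nested information}

Definition \ref{def:ccx} makes sense with any sub-$\sigma$-algebra of $\cA$ in place of $\XX$, and we use it in this generality.

\begin{proposition}[Nested $\sigma$-algebras]\label{prop:nested}
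If $\cF\subseteq\cG\subseteq\cA$, then $(Y,\cF)\ccx(Y,\cG)$. The reverse relation holds if and only if
\begin{align}\label{eq:same}
P(B\mid\cF)=P(B\mid\cG)\quad\text{almost surely, for every }B\in\sigma(Y).
\end{align}
\end{proposition}

With $\cT:=\{\emptyset,\Omega\}$, condition \eqref{eq:same} takes three familiar forms.
\begin{center}
\begin{tabular}{lll}
\hline
Inclusion & Condition \eqref{eq:same} & Meaning\\
\hline
$\cT\subseteq\sigma(\XX)$ & $P(B)=P(B\mid\XX)$ & independence\\
$\sigma(\XX)\subseteq\sigma(\XX,\ZZ)$ & $P(B\mid\XX)=P(B\mid\XX,\ZZ)$ & conditional independence\\
$\sigma(\XX)\subseteq\cA$ & $P(B\mid\XX)=\1_B$ & perfect dependence\\
\hline
\end{tabular}
\end{center}

\subsection{Rearrangements and orthant probabilities}

This subsection concerns Theorem \ref{thm:conc} only. The rearranged quantile transform can be written down directly, as a quantile of a conditional quantile.

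\begin{lemma}[Explicit rearrangement]\label{lem:exist}
The formula $F_u(y):=\max\{t\in[0,1]: P(F_{Y|\XX}(y)\ge t)\ge u\}$ defines distribution functions that satisfy \eqref{eq:rearr}. Their inverses are $F_u^{-1}(t)=q_{Q_t}(u)$, where $Q_t:=F_{Y|\XX}^{-1}(t)$.
\end{lemma}

The upper orthant probabilities of $(T,V)$ and $(R,U)$ turn out to be the two usual transforms by which one tests $S_v$ in convex order.

\begin{proposition}[Orthant probabilities]\label{prop:orth}
Let $(F_u)$ satisfy \eqref{eq:rearr}, and let $v\in(0,1)$. Then $s_v(u):=1-F_u(q_Y(v)-)$ is increasing in $u$, we have $s_v(U)\eqd S_v$, and for all $t,u\in[0,1]$,
\begin{align}\label{eq:orth}
P(T\ge v,\,V>1-t)=\E\min\{S_v,t\},\qquad P(R\ge v,\,U>u)=\int_u^1s_v(r)\de r.
\end{align}
\end{proposition}

\section{The independence assumption in additive error models}\label{sec:add}

An error that is independent of $f(\XX)$ may still be partly revealed by $\XX$. Enlarging it can then make some events easier to predict.

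\begin{example}[Independence of the signal is not enough]\label{ex:counter}
Let $Z$ be uniform on $\{-1,1\}$, and let $\varepsilon$ be uniform on $(-1,1)$ and independent of $Z$. Put $\XX:=(Z,\varepsilon\1_{\{Z=-1\}})$ and $f(x_1,x_2):=x_1$, so that $\varepsilon$ is independent of $f(\XX)=Z$. The responses $Y=Z+\varepsilon$ and $Y'=Z+2\varepsilon$ have continuous distribution functions, and $q_Y(v)=q_{Y'}(v)=1/2$ for $v=5/8$. At this level, with $\XX'=\XX$,
\[
S_v=\tfrac34\,\1_{\{Z=1\}},\qquad S_v'=\tfrac58\,\1_{\{Z=1\}}+\1_{\{Z=-1,\ \varepsilon\ge3/4\}}.
\]
Thus $\E(S_v'-\frac34)_+=\frac1{64}>0=\E(S_v-\frac34)_+$, and $(Y',\XX)\ccx(Y,\XX)$ fails.
\end{example}

\section{Comparison with related proofs}\label{sec:comp}

\subsection{The axioms}

In \cite{AF}, Axioms \ref{O3}, \ref{O4} and \ref{O6} receive three separate arguments. The first two use the extreme elements of the convex order, and \ref{O4} is completed by the proof of \cite[Theorem 9.2]{AC}. Axiom \ref{O6} is deduced from \cite[Lemma 11.2]{AC}, and \ref{O8} uses the characterization of $\xi=1$. The condition $A_Y=A_{Y'}$ is handled through \cite[Proposition 2.14]{ARu}. Lemma \ref{lem:rank} and Proposition \ref{prop:nested} replace all of these.

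The saving has a simple source. Since $\xi$ is an integral over thresholds, equality of two of its values gives information at almost every threshold only, and further work is needed to reach the remaining ones. The order gives information at every level $v$, so Dynkin's $\pi$--$\lambda$ theorem applies at once.

Conditional Jensen is also how \cite{AF} obtains \ref{O5}, and the second-moment identity in our equality case is the one used in \cite{AC}. Independence is treated as a special case of conditional independence in \cite[Lemma 9]{HLW}. Invariance is derived from $\sigma$-algebras and from $Y=q_Y(F_Y(Y))$ in \cite{BDDS}, where the same axioms are examined for a different order, for which \ref{O4} fails.

Apart from the basic rules for conditional expectations and the $\pi$--$\lambda$ theorem, our proof of Theorem \ref{thm:main} quotes two textbook facts.
\begin{itemize}
\item $Y$ and $\ZZ$ are conditionally independent given $\XX$ if and only if $P(B\mid\XX,\ZZ)=P(B\mid\XX)$ almost surely for all $B\in\sigma(Y)$ \cite[Proposition 6.6]{Kal}.
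\item An injective Borel map between standard Borel spaces sends Borel sets to Borel sets \cite[Corollary 15.2]{Kec}. This only serves to show $\sigma(\mathbf h(\XX))=\sigma(\XX)$, which \cite{AF} uses as well.
\end{itemize}

\subsection{The concordance order and additive error models}

The proof of Theorem \ref{thm:conc} in \cite{AF} switches to the events $\{Y\le q_Y(v)\}$. Under $A_Y=A_{Y'}$, their probabilities match those for $Y'$ only for almost every $v$. Going there and back takes the case distinctions of \cite[Proposition A.4 and Lemma B.3]{AF}. The proof also passes through the Schur order and the multivariate quantile transform. We stay with the events $\{W\ge v\}$ and need none of these steps.

The formulas \eqref{eq:orth} are upper-orthant versions of computations in \cite{AF}. For bivariate copulas, the rearrangement is studied in \cite{ARu,SDS}. In that setting, the equivalence in Theorem \ref{thm:conc} also appears in \cite[Theorem 5.1]{Ans}, and that paper shows that the laws of $(T,V)$ and $(R,U)$ are related by a reflection. Lemma \ref{lem:exist} expresses a similar reflection in terms of quantiles. The duality in the proof of Lemma \ref{lem:cx} is taken from \cite{OR}; it is applied to rearranged copulas in \cite{Sib}.

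Our proof of Theorem \ref{thm:add} uses the same single crossing as \cite{AF}, an instance of the cut criterion of Karlin and Novikoff \cite{KN}. We conclude with a supporting line instead of the Schur order.

\appendix
\section{Auxiliary results}\label{app:aux}

Both lemmas are standard and are needed only for Theorem \ref{thm:conc}. For the first, see \cite[Section 3.A]{SS}.

\begin{lemma}[Convex order]\label{lem:cx}
Let $s,s'\colon(0,1)\to[0,1]$ be increasing, and let $S\eqd s(U)$ and $S'\eqd s'(U)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $S\le_{cx}S'$,
\item $\E\min\{S,t\}\ge\E\min\{S',t\}$ for all $t\in[0,1]$, with equality at $t=1$,
\item $\int_u^1s(r)\de r\le\int_u^1s'(r)\de r$ for all $u\in[0,1]$, with equality at $u=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Concordance order]\label{lem:c}
Let $T,T'$ be any random variables with values in $[0,1]$, and let $V$ be uniform on $(0,1)$. Then $(T,V)\le_c(T',V)$ if and only if
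$P(T\ge v,V>u)\le P(T'\ge v,V>u)$ for all $v\in(0,1)$ and $u\in[0,1]$, with equality at $u=0$.
\end{lemma}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
For $v>0$, the set $I=\{y:F_Y(y)<v\}$ is an interval that is unbounded below. Hence
\[
P(W<v)=P(Y\in I)=\sup_{y\in I}F_Y(y)=\sup\big(A_Y\cap[0,v)\big).
\]
Since $A_Y$ is closed and contains $0$, letting $v\downarrow t$ gives \eqref{eq:law}. In particular, $A_Y$ is the set of fixed points of $F_W$ in $[0,1]$. This proves \ref{rank1}, and also \ref{rank2}, because $W$ takes its values in $A_Y$. Finally, $\{Y\le y\}\subseteq\{W\le F_Y(y)\}$, and both events have probability $F_Y(y)$. So $\{Y\le y\}\in\bs(W)$ for every $y$. As $W$ is a Borel function of $Y$, this proves \ref{rank3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
Fix $v\in(0,1)$ and put $M:=P(W\ge v\mid\cF)$ and $N:=P(W\ge v\mid\cG)$. Then $M=\E[N\mid\cF]$, so $M\le_{cx}N$ by conditional Jensen. By \eqref{eq:rank}, this is the first claim.

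If \eqref{eq:same} holds, then $M=N$ almost surely, which gives the reverse relation. Conversely, $N\le_{cx}M$ implies
\[
\E(N-M)^2=\E N^2-\E M^2\le0.
\]
So the reverse relation gives $P(B\mid\cF)=P(B\mid\cG)$ almost surely for all events $B=\{W\ge v\}$, $v\in(0,1)$. These events form a $\pi$-system that generates $\sigma(W)$. The events for which the identity holds form a $\lambda$-system, which is stable under changes on null sets. It therefore contains $\bs(W)$, and hence $\sigma(Y)$ by Lemma \ref{lem:rank}\,\ref{rank3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{O1} and \ref{O2}: The law of $(Y,\XX)$ determines the law of each $S_v$, and $\le_{cx}$ is a reflexive and transitive relation between laws.

\ref{O5} and \ref{O6}: Apply Proposition \ref{prop:nested} to $\sigma(\XX)\subseteq\sigma(\XX,\ZZ)$.

\ref{O3} and \ref{O4}: Conditioning the event $\{W\ge v\}$ on $\cT$ gives $P(W\ge v)$, and conditioning it on $\cA$ gives $\1_{\{W\ge v\}}$. By Lemma \ref{lem:rank}\,\ref{rank1}, the laws of both depend only on $A$. So for $(Y,\XX),(Y',\XX')\in\cR_A$, Proposition \ref{prop:nested} yields
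\[
(Y,\cT)=_{ccx}(Y',\cT)\ccx(Y',\XX')\ccx(Y',\cA)=_{ccx}(Y,\cA).
\]
The two bounds are attained in $\cR_A$, by $(Y,0)$ and $(Y,Y)$. Thus $(Y,\XX)$ lies below all of $\cR_A$ if and only if $(Y,\XX)\ccx(Y,\cT)$. By Proposition \ref{prop:nested}, this means that $P(B\mid\XX)=P(B)$ almost surely for all $B\in\sigma(Y)$, which is independence. In the same way, $(Y,\XX)$ lies above all of $\cR_A$ if and only if $P(B\mid\XX)=\1_B$ almost surely for all $B\in\sigma(Y)$. Perfect dependence clearly implies this condition. Conversely, the condition extends from indicators to bounded functions of $Y$, so that $Y=\tan\E[\arctan Y\mid\XX]$ almost surely.

\ref{O7} and \ref{O8}: By \eqref{eq:rank}, the variables $S_v$ depend only on the rank $W$ and on $\bs(\XX)$. By Lemma \ref{lem:rank}\,\ref{rank1}, the class $\cR_A$ of a pair depends only on $W$. Now $g(Y)$ has rank $W$, since $F_{g(Y)}(g(y))=F_Y(y)$, and $F_Y(Y)$ has rank $W$ by Lemma \ref{lem:rank}\,\ref{rank2}. Further, $\sigma(\mathbf h(\XX))=\sigma(\XX)$ because $\mathbf h^{-1}$ is Borel, and $\bs(F_{X_k}(X_k))=\bs(X_k)$ for every $k$ by Lemma \ref{lem:rank}\,\ref{rank3}.
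\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
The maximum exists because $t\mapsto P(F_{Y|\XX}(y)\ge t)$ is decreasing, left-continuous and equal to $1$ at $t=0$. For $t\in[0,1]$, we thus have
\[
F_u(y)\ge t\quad\Longleftrightarrow\quad u\le P(F_{Y|\XX}(y)\ge t),
\]
which gives \eqref{eq:rearr}. For $t\in(0,1)$, two applications of \eqref{eq:inv} turn the right-hand side into $u\le P(Q_t\le y)$ and then into $q_{Q_t}(u)\le y$. So $\{y:F_u(y)\ge t\}=[q_{Q_t}(u),\infty)$ for all $t\in(0,1)$. This says that $F_u$ is a distribution function with the stated inverse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
Letting $y\uparrow q_Y(v)$ in \eqref{eq:rearr} shows that $s_v$ is increasing and that $s_v(U)\eqd S_v$.

Let $G$ be a distribution function. By \eqref{eq:inv}, $G^{-1}(t)\ge y$ holds if and only if $t>G(z)$ for all $z<y$. This condition follows from $t>G(y-)$ and implies $t\ge G(y-)$. Hence, if $G$ is random and independent of $V$,
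\[
\{F_Y(G^{-1}(V))\ge v\}=\{G^{-1}(V)\ge q_Y(v)\}=\{V>G(q_Y(v)-)\}\quad\text{almost surely}.
\]
Taking $G=F_{Y|\XX}$ and $G=F_U$ gives, almost surely,
\[
\{T\ge v\}=\{V>1-S_v\},\qquad\{R\ge v\}=\{V>1-s_v(U)\}.
\]
Integrating out $V$ yields \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Apply Lemma \ref{lem:cx} to $S_v$ and $S_v'$, for each $v\in(0,1)$. Its condition (i) for all $v$ is statement (i) of the theorem. By \eqref{eq:orth} and Lemma \ref{lem:c}, its condition (ii) for all $v$ is statement (ii), and its condition (iii) for all $v$ is statement (iii). The last assertion follows because $\le_c$ in both directions means equal distribution functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:add}}

\begin{proof}
For $\sigma=0$, use \ref{O4}. Let $\sigma>0$, fix $v\in(0,1)$, and put $Z:=f(\XX)$ and $H(e):=P(\varepsilon\ge e)$. Since $\sigma\ne\sigma'$, there are $z,e\in\R$ with $q_Y(v)=z+\sigma e$ and $q_{Y'}(v)=z+\sigma'e$. By independence,
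\[
S_v=H\Big(e-\frac{Z-z}{\sigma}\Big),\qquad S_v'=H\Big(e-\frac{Z-z}{\sigma'}\Big).
\]
As $H$ is monotone and $0<\sigma<\sigma'$, the value $S_v'$ always lies between $c:=H(e)$ and $S_v$. Let $\varphi$ be convex, with supporting line $\ell$ at $c$. The convex function $\varphi-\ell$ is minimal at $c$, so $(\varphi-\ell)(S_v')\le(\varphi-\ell)(S_v)$. Moreover, $\E S_v=\E S_v'$ by \eqref{eq:rank} and Lemma \ref{lem:rank}\,\ref{rank1}. Taking expectations gives $\E\varphi(S_v')\le\E\varphi(S_v)$.
\end{proof}

\subsection{Proofs of Appendix \ref{app:aux}}

\begin{proof}[Proof of Lemma \ref{lem:cx}]
Each condition includes $\E S=\E S'$, so we assume this. Then (i) implies (ii) by concavity of $x\mapsto\min\{x,t\}$. Conversely, a convex $\varphi\colon\R\to\R$ is the uniform limit on $[0,1]$ of its piecewise linear interpolants. These have the form $a+bx-\sum_ic_i\min\{x,t_i\}$ with $c_i\ge0$, so (ii) implies (i).

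Put $\pi(t):=\E(S-t)_+=\E S-\E\min\{S,t\}$ and $L(u):=\int_u^1s(r)\de r$. For $t,u\in[0,1]$,
\[
L(u)-t(1-u)=\int_u^1(s(r)-t)\de r\le\int_0^1(s(r)-t)_+\de r=\pi(t),
\]
with equality if $s\le t$ on $(0,u)$ and $s\ge t$ on $(u,1)$. Since $s$ is increasing, every $t$ admits such a $u$, and every $u$ admits such a $t$. Therefore
\[
\pi(t)=\max_{u\in[0,1]}\{L(u)-t(1-u)\},\qquad L(u)=\min_{t\in[0,1]}\{\pi(t)+t(1-u)\},
\]
and likewise for $S'$. So $\pi\le\pi'$ if and only if $L\le L'$, which is the equivalence of (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:c}]
Either condition forces $T\eqd T'$. For $\le_c$, take $u=1$ in the first defining inequality and $u=0$ in the second. For the other condition, take $u=0$. Given equal marginals, the two defining inequalities are equivalent by inclusion--exclusion, and they are automatic unless $t\in[0,1)$ and $u\in[0,1]$. It remains to note that $\{T>t\}=\bigcup_{v>t}\{T\ge v\}$ and $\{T\ge v\}=\bigcap_{t<v}\{T>t\}$, and to use continuity of $P$.
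\end{proof}

\end{document}
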